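# A short proof of Simon's lower tail bounds for homogeneous functionals of stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the first passage time above 1 of a signed homogeneous additive functional of a strictly $\alpha$-stable process, $1<\alpha\le2$. Simon (2007) proved that $P(T>t)=O(t^{-(\alpha-1)/2\alpha})$ by a two-dimensional Wiener–Hopf factorization. He also showed that this bound is sharp up to a logarithmic factor when there are no negative jumps. We give an elementary proof of both results for the full range of parameters. The upper bound comes from Wald's identity, and the lower bound from cutting an interval in half. The proof also removes the logarithmic factor.

## 1. Introduction

Let $Z$ be a strictly $\alpha$-stable Lévy process started at 0, with $\alpha\in(1,2]$. Thus $Ee^{i\lambda Z_t}=e^{-t\Psi(\lambda)}$, where
$$\Psi(\lambda)=\kappa|\lambda|^\alpha\bigl(1-i\chi\operatorname{sgn}(\lambda)\tan(\pi\alpha/2)\bigr),\qquad \kappa>0,\quad \chi\in[-1,1].$$
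For $\beta>-(\alpha+1)/2$ put
$$A_t=\int_0^t|Z_s|^\beta\operatorname{sgn}(Z_s)\,ds,\qquad T=\inf\{t>0:A_t>1\}.$$
The integral is a principal value when $\beta\le-1$. Write
$$\gamma=\frac{\alpha-1}{\alpha},\qquad \delta=\frac{\alpha-1}{\alpha+\beta}\in(0,2).$$

**Theorem.**

**(A)** *For all $t>0$,*
$$P(T>t)\le 36\sqrt{a/b}\;t^{-\gamma/2},$$
*where $a,b\in(0,\infty)$ are the scale constants in (1) and (2) below. The constant is explicit when $\alpha=2$ or $\beta=-1$.*

**(B)** *If $Z$ has no negative jumps, there is $k>0$ such that*
$$P(T>t)\ge k\,t^{-\gamma/2}\qquad\text{for all }t\ge1.$$

### Previous results

Simon [13] proved (A) for large $t$, with a different constant, and (B) with an extra factor $(\log t)^{-1/2\alpha}$. These are his Theorems A and B. His is the only proof I know that covers this range of parameters.

Following Sinai [14] and Isozaki [9], Simon observes $A$ at the inverse local time $\tau$ of $Z$, which gives a Lévy process $\xi=A\circ\tau$. He shows that $\xi$ is symmetric using an absolute continuity relation between the stable pseudo-bridge and the stable bridge. The remaining difficulty is that $\tau$ and $\xi$ are dependent. For the upper bound he handles this with Isozaki's two-dimensional Wiener–Hopf factorization, asymptotics for the modulus and argument of one factor, an oscillatory integral and a Tauberian theorem. In the lower bound the dependence costs him the logarithm.

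More is known in special cases and related models.

- For $\alpha=2$ and $\beta>-1$, Isozaki and Kotani [10] found the exact asymptotics.
- For $\beta=1$, Profeta and Simon [12] found the exponent for all two-sided strictly stable processes by computing the law of $Z_T$. Their arXiv version states two-sided bounds without a logarithm.
- Berger, Béthencourt and Tardif [2] obtained exact asymptotics for many Markov processes, again by a bivariate Wiener–Hopf factorization. They assume that the process cannot change sign without hitting 0, which excludes $\alpha<2$.
- In discrete time, Vysotsky [15] and Berger and Béthencourt [1] handle the same dependence with bivariate or exchangeable versions of Sparre Andersen's theorem. Dembo, Ding and Gao [7] treat integrated random walks by splitting them at their maximum.

### What is new

The main point is that **nothing needs to be known about the dependence between $\tau$ and $\xi$**. Two short inequalities, (5) and (6) below, deduce the theorem from the classical $s^{-1/2}$ law for a one-dimensional symmetric process. The symmetry of $\xi$ follows from a change of variables in Kac's moment formula, so bridges are not needed either.

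The proof uses no Wiener–Hopf factors, no Tauberian theorem and no result of [13]. I also prove the $s^{-1/2}$ law, so that no fluctuation theory is assumed. To my knowledge, (B) without the logarithm is new when $\alpha<2$ and $\beta\ne1$.

The constant in (A) is valid for every $t$. Simon's theorem does not specify its constant, but his proof gives a smaller value as $t\to\infty$. An appendix, not needed for the theorem, recovers that value too.

## 2. Setting

We use the following textbook facts about local times [3, Chapters II, IV and V].

**Local time at zero.** The process $Z$ hits every point almost surely, and every point is regular for itself. Let $p_t$ be the density of $Z_t$. For $q>0$ the resolvent density $g_q(x)=\int_0^\infty e^{-qt}p_t(x)\,dt$ is bounded and continuous. The local time $L$ at 0, normalized as an occupation density, is continuous and unbounded, and
$$E_x\int_0^\infty e^{-qt}\,dL_t=g_q(-x).$$
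Let $\tau_s=\inf\{t:L_t>s\}$. Then $Z_{\tau_s}=0$, and $Z$ has no zero in any interval $(\tau_{s-},\tau_s)$.

**Definition of $A$.** Let $f_\varepsilon(x)=|x|^\beta\operatorname{sgn}(x)\mathbf 1_{\{\varepsilon<|x|<1/\varepsilon\}}$. The local times of $Z$ are Hölder continuous in space of every order less than $(\alpha-1)/2$, locally uniformly in time. Hence $\int_0^tf_\varepsilon(Z_s)\,ds$ converges almost surely as $\varepsilon\to0$, locally uniformly in $t$. The limit is the continuous additive functional $A$.

Put $\xi_s=A_{\tau_s}$. By the strong Markov property at the times $\tau_s$, the pair $(\tau,\xi)$ is a Lévy process. By scaling, $\xi$ is self-similar of index $1/\delta$, and
$$Ee^{-q\tau_s}=e^{-s/g_q(0)}=e^{-asq^\gamma},\qquad a=1/g_1(0).\tag{1}$$

The next two lemmas are proved in Sections 4 and 5.

**Lemma 1.** *The pairs $(\tau_s,\xi_s)$ and $(\tau_s,-\xi_s)$ have the same law, and there is $b>0$ such that*
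$$Ee^{i\lambda\xi_s}=e^{-bs|\lambda|^\delta}.\tag{2}$$

**Lemma 2** (classical). *Let $m(s)=P(\sup_{v\le s}\xi_v\le1)$ and $C=8\sqrt{2/(\pi b)}$. There is $c>0$ such that*
$$m(s)\le Cs^{-1/2}\quad(s>0),\qquad m(s)\ge cs^{-1/2}\quad(s\ge1).\tag{3}$$

## 3. Proof of the theorem

### The upper bound

Let $\Theta=\inf\{s:\xi_s>1\}$. This is a stopping time for $(\tau,\xi)$, and it is finite because $P(\Theta>s)\le m(s)$. If $\xi_s>1$ then $T\le\tau_s$. So $T\le\tau_\Theta$ by right-continuity.

Fix $t>0$ and put
$$p=at^{-\gamma},\qquad M_s=\exp(-ps-\tau_s/t).$$
By (1), $EM_s=e^{-2ps}$, so $E\int_0^\infty M_s\,ds=1/(2p)$. By the strong Markov property, $E\int_\Theta^\infty M_s\,ds=EM_\Theta/(2p)$. Subtracting gives a form of Wald's identity:
$$E[1-M_\Theta]=2p\,E\int_0^\Theta M_s\,ds.\tag{4}$$
We always have $M_s\le e^{-ps}\le 1$, and on $\{T>t\}$ we have $M_\Theta\le e^{-1}$. Therefore
$$(1-e^{-1})\,P(T>t)\le 2p\int_0^\infty e^{-ps}m(s)\,ds.\tag{5}$$
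By (3), the right side is at most $2C\sqrt{\pi p}=16\sqrt{2a/b}\;t^{-\gamma/2}$. Since $16\sqrt2/(1-e^{-1})<36$, this is the bound in (A).

### The lower bound

Suppose that $Z$ has no negative jumps. Then it cannot pass from positive to negative values without hitting 0. So on each interval $(\tau_{v-},\tau_v)$ it is first negative and then positive, where either phase may be empty. Thus $A$ first decreases and then increases, and its maximum on $[\tau_{v-},\tau_v]$ is $\max(\xi_{v-},\xi_v)$. It follows, as in [13], that
$$\sup_{v\le 2s}\xi_v\le1\quad\Longrightarrow\quad T\ge\tau_{2s}.$$

On this event, therefore, either $T>t$, or both $\sup_{v\le s}\xi_v\le1$ and $\tau_{2s}-\tau_s\le t$ hold. The last two events are independent, because $(\tau,\xi)$ has independent increments. Hence
$$P(T>t)\ge m(2s)-m(s)\,P(\tau_s\le t).\tag{6}$$
Choose $x\ge1$ so large that $C\,P(\tau_x\le1)\le c/2$. For $t\ge1$ take $s=xt^\gamma$. By scaling, $P(\tau_s\le t)=P(\tau_x\le1)$, so (3) and (6) give
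$$P(T>t)\ge\Bigl(\frac c{\sqrt2}-\frac c2\Bigr)s^{-1/2}\ge\frac{c}{5\sqrt x}\,t^{-\gamma/2}.$$
This proves (B).

### The explicit cases

From $g_1(0)=\frac1\pi\operatorname{Re}\int_0^\infty(1+\Psi(\lambda))^{-1}d\lambda$ we get, for all parameters,
$$a=\frac{\alpha\sin(\pi/\alpha)}{\operatorname{Re}\bigl(\Psi(1)^{-1/\alpha}\bigr)}.$$
For $b$ we quote the same two known evaluations as Simon does. They play no part in the inequalities.

- If $\beta=-1$, then $b=\pi$. This is the formula of Fitzsimmons–Getoor and Bertoin ([8], [3, Theorem V.7]).
- If $\alpha=2$, then
$$b=\frac{\pi\,\kappa^{1-\delta}\,\delta^{2\delta-1}}{\Gamma(\delta)^2\sin(\pi\delta/2)}.$$
This is the formula of Biane and Yor [4] when $\kappa=1/2$. For other $\kappa$, a linear time change multiplies $b$ by $(2\kappa)^{1-\delta}$. ∎

## 4. Proof of Lemma 1

**Symmetry.** We use the method of moments, as Fitzsimmons and Getoor [8] did for $\beta=-1$. Let $f$ be a bounded odd Borel function and let $B_t=\int_0^tf(Z_s)\,ds$. Fix $q>0$ and define a finite measure on $\mathbb R$ by
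$$\mu(\cdot)=E\int_0^\infty e^{-qt}\,\mathbf 1_{\{B_t\in\,\cdot\,\}}\,dL_t.$$
Write $B_t^n$ as $n!$ times an integral over $t_1<\dots<t_n<t$, and apply the Markov property at $t_n,\dots,t_1$. This gives Kac's formula
$$\int y^n\mu(dy)=n!\int_{\mathbb R^n}g_q(x_1)\,g_q(x_2-x_1)\cdots g_q(x_n-x_{n-1})\,g_q(-x_n)\prod_{i=1}^nf(x_i)\,dx.$$
The substitution $(x_1,\dots,x_n)\mapsto(-x_n,\dots,-x_1)$ permutes the factors $g_q$ and multiplies $\prod f(x_i)$ by $(-1)^n$. So the odd moments of $\mu$ vanish. Since $|B_t|\le\|f\|_\infty t$, the measure $\mu$ has an exponential moment and is determined by its moments. Hence $\mu$ is symmetric.

The pair $(\tau,B_\tau)$ is a Lévy process, so $E\exp(-q\tau_s+i\lambda B_{\tau_s})=e^{-s\psi}$ for some $\psi=\psi(q,\lambda)$ with $\operatorname{Re}\psi>0$. Substituting $t=\tau_s$ in the definition of $\mu$ gives
$$\int e^{i\lambda y}\mu(dy)=\int_0^\infty e^{-s\psi}\,ds=\frac1\psi.$$
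Thus $\psi$ is real for all $q>0$ and $\lambda\in\mathbb R$. This means that $(\tau_s,B_{\tau_s})$ and $(\tau_s,-B_{\tau_s})$ have the same law. Taking $f=f_\varepsilon$ and letting $\varepsilon\to0$ proves the first assertion. Together with self-similarity, it gives (2) for some $b\ge0$.

**Non-degeneracy.** Suppose that $b=0$, so that $\xi\equiv0$. Let $\sigma$ be a finite stopping time with $Z_\sigma=1$, and let $d=\tau_{L_\sigma}$ be the first time after $\sigma$ at which $L$ increases. Then $A_d=0$, so $-A_\sigma=A_d-A_\sigma$.

The left side is determined by the path up to time $\sigma$. By the strong Markov property, the right side is independent of that path, and its law does not depend on $\sigma$. So $A_\sigma$ is almost surely a constant, the same for every such $\sigma$.

Now let $\sigma_0$ be the first visit to 1, and $\sigma_n$ the first visit to 1 after $\sigma_0+1/n$. By regularity, $\sigma_n\downarrow\sigma_0$. But $A$ is strictly increasing just after $\sigma_0$, so $A_{\sigma_n}>A_{\sigma_0}$ for large $n$. This contradiction shows that $b>0$. ∎

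## 5. Proof of Lemma 2

The order $s^{-1/2}$ is well known [5], [3, Proposition VIII.2]. The direct proof below begins with the proof of Sparre Andersen's formula given in [7].

Fix $h>0$ and let $W_n=\xi_{nh}$. By (2), this random walk has symmetric steps without atoms, so its values are almost surely distinct. Call $k\ge0$ a *record* if $W_k>W_j$ for all $0\le j<k$. Put
$$u_n=P(W_1<0,\dots,W_n<0),\qquad r_k=P(k\text{ is a record},\ W_k\le1),\qquad m_n=P\Bigl(\max_{j\le n}W_j\le1\Bigr),$$
with $u_0=1$. Reversing the order and the signs of the first $k$ steps shows that $k$ is a record with probability $u_k$.

The maximum of $W_0,\dots,W_n$ is attained at $k$ exactly when $k$ is a record and $W_j-W_k<0$ for $k<j\le n$. These two conditions involve disjoint sets of steps. Hence
$$1=\sum_{k=0}^nu_ku_{n-k},\qquad m_n=\sum_{k=0}^nr_ku_{n-k}.\tag{7}$$
The first identity says that $\sum u_nz^n=(1-z)^{-1/2}$, so $u_n=4^{-n}\binom{2n}n$. In particular,
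$$u_n\le(\pi n)^{-1/2},\qquad u_n\sim(\pi n)^{-1/2},\qquad u_0+\dots+u_n=(2n+1)u_n.$$

**Upper bound.** Take $h=2/b$ and $n=\lfloor s/h\rfloor+1$, and let $w=P(W_1<-1)$. If $W_1<-1$ and $\xi_{h+v}-\xi_h\le1$ for all $v\le s$, then $W_1,\dots,W_n$ are all negative. Therefore
$$w\,m(s)\le u_n\le\sqrt{2/(\pi bs)}.$$
Moreover $e^{-2}=E\cos W_1\ge(1-2w)\cos1-2w$, which gives $w>1/8$.

**Lower bound.** Now let $h$ be arbitrary, let $\ell\le n$, and put $R_\ell=r_0+\dots+r_\ell$. The sequences $(u_n)$ and $(m_n)$ are nonincreasing, so (7) gives
$$m_n\ge R_\ell\,u_n,\qquad(\ell+1)m_\ell\le\sum_{j=0}^\ell m_j\le R_\ell\,(2\ell+1)u_\ell.\tag{8}$$
Hence $m_n\ge\frac12m_\ell\,u_n/u_\ell$.

By right-continuity of $\xi$ there is $s_0>0$ with $m(s_0)>0$. For an integer $j\ge1$, take $h=s_0/\ell$ and $n=j\ell$, and let $\ell\to\infty$ along powers of 2. Then $m_\ell\to m(s_0)$ and $m_n\to m(js_0)$, again by right-continuity. So
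$$m(js_0)\ge\frac{m(s_0)}{2\sqrt j}.$$
Since $m$ is nonincreasing, the lower bound in (3) follows. ∎

This completes the proof of the theorem.

## Appendix. Simon's value of the constant

Simon's proof gives
$$\limsup_{t\to\infty}t^{\gamma/2}P(T>t)\le\frac{V\sqrt a}{\Gamma(1-\gamma/2)},\qquad V=\frac1{\sqrt b\,\Gamma(1+\delta/2)}.\tag{9}$$
This refinement also follows from the splitting (7), if we quote two classical one-dimensional results.

- As $s\to\infty$, $m(s)\sim V/\sqrt{\pi s}$ ([5]; see also [11, Sections 3–4]).
- If $X\ge0$ and $1-Ee^{-qX}\sim Dq^\theta$ as $q\downarrow0$, with $0<\theta<1$, then $P(X>t)\sim Dt^{-\theta}/\Gamma(1-\theta)$ [6, Corollary 8.1.7].

Keep the notation of Section 5. Let $N=\min\{n:W_n>1\}$, and let $R=R(h)=\sum_kr_k$ be the expected number of records before $N$. It is finite, by (8) and the inequality $P(W_1<-1)\,m_n\le u_n$.

The Markov property at the first record after $n$ gives $R-R_n\le m_nR$, as in [11, Theorem 3.1]. With (8), this yields $R\le m_n/(u_n(1-m_n))$. Take $h=s/n$, let $n\to\infty$ along powers of 2, and then let $s\to\infty$. We obtain
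$$\inf_{h>0}\sqrt h\,R(h)\le V.\tag{10}$$

Next fix $h$ and put $z=e^{-haq^\gamma}$. Define $u_n(q)$ and $r_n(q)$ like $u_n$ and $r_n$, with the weight $e^{-q\tau_{nh}}$ inserted in the expectation. By the joint symmetry in Lemma 1, the proof of (7) gives
$$z^n=\sum_{k=0}^nu_k(q)u_{n-k}(q),\qquad E[e^{-q\tau_{nh}};N>n]=\sum_{k=0}^nr_k(q)u_{n-k}(q).$$
Thus $\sum_nu_n(q)=(1-z)^{-1/2}$. By telescoping and monotone convergence, as $q\downarrow0$,
$$1-Ee^{-q\tau_{Nh}}=(1-z)\sum_{n\ge0}E[e^{-q\tau_{nh}};N>n]=\sqrt{1-z}\,\sum_{k\ge0}r_k(q)\sim R\sqrt{ha}\;q^{\gamma/2}.$$
Since $T\le\tau_{Nh}$ for every $h$, the second quoted result and (10) give (9). ∎
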